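\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\HOM}{\operatorname{HOM}}
\newcommand{\push}{\operatorname{push}}
\newcommand{\pop}{\operatorname{pop}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\card}{\operatorname{Card}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{Word-Mappings of level $3$: a counter-example and a corrected
characterisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A word-mapping has level 3 when it is computed by a strongly deterministic
pushdown automaton of level 3. The main theorem of S\'enizergues's
\emph{Word-Mappings of level 3} identifies these mappings with the compositions
of a DT0L sequence by a HDT0L sequence or, equivalently, with the mappings given
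by recurrences in a monoid of endomorphisms. We show that this theorem is false,
already for a one-letter input alphabet. It becomes true when the recurrences may
also use the letterwise product of endomorphisms, and we give a short direct
proof of the corrected statement. For numerical mappings, we deduce that:\\
- the characterisation by polynomial recurrences and the decidability of
equality remain valid;\\
- the decomposition into a DT0L sequence and a rational series holds over $\ZZ$.
\end{abstract}

\noindent{\bf Keywords:} iterated pushdown automata; HDT0L systems; recurrent
sequences.

\section{Introduction}

Pushdowns of pushdowns go back to \cite{Gre70,Mas74}, in the wake of indexed
grammars \cite{Aho68}; see \cite{Dam82,EV86,Eng91} for their theory. Fratani and
S\'enizergues \cite{FS06} used automata with $k$ nested levels of pushdowns to
compute integer sequences. The same device defines a class $\SSS_k(A^*,B^*)$ of
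mappings from words to words \cite{Sen07}, and the mappings of level $2$ are
exactly the HDT0L sequences \cite{FMS14}.

The main theorem of \cite{Sen23}, which is the case $k=3$ of a statement
announced in \cite[Theorem 6]{Sen07}, asserts that the following properties of a
mapping $f:A^*\to B^*$ are equivalent.
\begin{enumerate}
\item[(1)] $f\in\SSS_3(A^*,B^*)$.
\item[(2)] $f(w)=h(H_1(w)(c))$ for all $w$, where $c$ is a letter of an alphabet
$C$, $h\in\HOM(C^*,B^*)$, and $H_1$ belongs to a finite family of mappings that
satisfies a system of recurrent relations in the monoid $(\HOM(C^*,C^*),\circ)$.
\item[(3)] $f$ is a DT0L sequence followed by a HDT0L sequence.
\end{enumerate}
Our aim was a simpler proof of this equivalence. We do not give one, because the
equivalence is false.

\begin{theorem}\label{th-counter}
There is a mapping in $\SSS_3(\{a\}^*,\{0,1,\#\}^*)$ that is not a composition
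of two HDT0L sequences. Hence {\rm(1)} implies neither {\rm(2)} nor {\rm(3)}.
\end{theorem}

The implications $(2)\Leftrightarrow(3)\Rightarrow(1)$ are correct, and we
reprove them. What property (2) lacks is one operation, the \emph{letterwise
product} of two endomorphisms, defined on letters by
$(\varphi\odot\psi)(c)=\varphi(c)\psi(c)$. Borrowing a word from \cite{Sen23},
we call a recurrence \emph{mixed} when it may use both $\circ$ and $\odot$.

\begin{theorem}\label{th-main}
For a mapping $f:A^*\to B^*$, the following are equivalent.
\begin{enumerate}
\item[\rm(1)] $f\in\SSS_3(A^*,B^*)$.
\item[\rm(2$'$)] $f(w)=h(H_1(w)(c))$ for all $w$, where $c$ is a letter of an
alphabet $C$, $h\in\HOM(C^*,B^*)$, and $H_1$ belongs to a finite family of
mappings that satisfies a system of \emph{mixed} recurrent relations in
$\HOM(C^*,C^*)$.
\end{enumerate}
\end{theorem}

Theorem \ref{th-counter} is proved in Section \ref{sec-counter} by counting the
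different subtrees at each depth of a derivation tree. That section also locates
the faulty step of \cite{Sen23}. Theorem \ref{th-main} is proved in Section
\ref{sec-level3}. Its hard direction rests on one induction on the length of a
derivation (Lemma \ref{lem-key}). It needs neither the regularity theorem of
\cite{HO07}, nor the level 2 theorem of \cite{FMS14}, nor a termination argument,
all of which are used in \cite{Sen23}. Section \ref{sec-appl} recovers the two
applications of \cite{Sen23}, and Section \ref{sec-persp} discusses earlier work.

\section{Preliminaries}

\subsection{Homomorphisms}
Alphabets are finite. As in \cite{Sen23}, composition is read from left to right:
$(\varphi\circ\psi)(x)=\psi(\varphi(x))$. The set $\HOM(C^*,B^*)$ consists of the
monoid homomorphisms from $C^*$ to $B^*$.

A mapping $f:A^*\to B^*$ is a \emph{HDT0L sequence} if $f(w)=h(H^w(c))$ for all
$w$, where $w\mapsto H^w$ is a homomorphism from $A^*$ to $(\HOM(C^*,C^*),\circ)$,
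$c\in C$ and $h\in\HOM(C^*,B^*)$. It is a \emph{DT0L sequence} if moreover $h$ is
the identity.

\subsection{Pushdown automata of level 3}
Let $\Gamma_1,\Gamma_2,\Gamma_3$ be disjoint alphabets. An \emph{inner store} is
a word $w\in\Gamma_3^*$. A \emph{middle store} $u$ is a finite sequence of atoms
$T[w]$ with $T\in\Gamma_2$. An \emph{outer store} $\omega$ is a finite sequence
of atoms $S[u]$ with $S\in\Gamma_1$. The \emph{top} of a non-empty outer store is
the word $S$, $ST$ or $STa$ formed by its leftmost symbols. The operations are
\begin{align*}
\push_1(S_1\cdots S_n)&:\ S[u]\,\omega\mapsto S_1[u]\cdots S_n[u]\,\omega,\\
\push_2(T_1\cdots T_n)&:\ S[T[w]u]\,\omega\mapsto S[T_1[w]\cdots T_n[w]u]\,\omega,\\
\push_3(r)&:\ S[T[aw]u]\,\omega\mapsto S[T[rw]u]\,\omega .
\end{align*}
We allow the pushed word to be empty, and write $\pop_j$ for $\push_j(\eps)$. An
operation of level $j$ does nothing when the top has no symbol in $\Gamma_j$.

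A \emph{strongly deterministic} automaton has a finite set $Q$ of states and, for
each state $p$ and each top, at most one transition $(\bar b,p',\op)$ with
$\bar b\in B\cup\{\eps\}$. This transition emits $\bar b$, applies $\op$ and
enters $p'$. (In \cite{Sen23} the letter $\bar b$ is said to be read; as the
automaton has no choice, this is only a matter of wording.) There is no
transition from the empty store.

\begin{definition}
A mapping $f:A^*\to B^*$ belongs to $\SSS_3(A^*,B^*)$ if there are such an
automaton with $A\subseteq\Gamma_3$, a state $q_0$ and symbols
$\gamma_1\in\Gamma_1$, $\gamma_2\in\Gamma_2$ such that, for every $w\in A^*$, the
automaton goes from $(q_0,\gamma_1[\gamma_2[w]])$ to $(q_0,\eps)$ while emitting
$f(w)$.
\end{definition}

We describe particular automata by tables. A table assigns to a top a finite list
of instructions, which leads from $q_0$ back to $q_0$ through fresh intermediate
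states. A letter can always be emitted by a transition that replaces the leftmost
symbol of $\Gamma_1$ by itself. In a top, $*$ stands for a letter of $\Gamma_3$
or for nothing. We write $S[u]\Downarrow z$ when the automaton goes from
$(q_0,S[u])$ to $(q_0,\eps)$ while emitting $z$. It then also goes from
$(q_0,S[u]\omega)$ to $(q_0,\omega)$ while emitting $z$, for every $\omega$.

\subsection{Recurrences in monoids}
Let $I$ be a finite set and $\mathbb M$ a monoid. A \emph{system of recurrent
relations} for mappings $F_i:A^*\to\mathbb M$ $(i\in I)$ has the form
\[
F_i(aw)=F_{\alpha(i,a,1)}(w)\cdots F_{\alpha(i,a,\ell(i,a))}(w)
\qquad(i\in I,\ a\in A,\ w\in A^*).
\]

\begin{lemma}\label{lem-unfold}
A mapping $A^*\to\mathbb M$ belongs to a finite family satisfying such a system
if and only if it is a DT0L sequence followed by a homomorphism into $\mathbb M$.
In particular, {\rm(2)} and {\rm(3)} are equivalent.
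\end{lemma}
\begin{proof}
A system amounts to a choice of endomorphisms $G^a$ of $I^*$, namely
$G^a(i)=\alpha(i,a,1)\cdots\alpha(i,a,\ell(i,a))$. Initial values amount to a
homomorphism $\mu:I^*\to\mathbb M$, namely $\mu(i)=F_i(\eps)$. Since
$G^{aw}(i)=G^w(G^a(i))$, the unique solution is $F_i(w)=\mu(G^w(i))$. For the
last assertion, take $\mathbb M=\HOM(C^*,C^*)$. \qed
\end{proof}

A \emph{term} over $C$ is built from variables $\xi_i$ and constants in
$\HOM(C^*,C^*)$ by means of $\circ$ and $\odot$. Its value for $\xi_i=\varphi_i$
is denoted by $t(\boldsymbol\varphi)$.

\begin{definition}
A \emph{system of mixed recurrent relations} for a finite family $\mathbf H$ of
mappings $H_i:A^*\to\HOM(C^*,C^*)$ has the form
$H_i(aw)=t_{i,a}(\mathbf H(w))$, where the $t_{i,a}$ are terms.
\end{definition}

Constants could be dispensed with, by adding constant mappings to the family.
Thus (2) is exactly (2$'$) without $\odot$.

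We shall use two properties of $\odot$. First, the endomorphism $\zero$ that
erases every letter is neutral for $\odot$, and $\zero\circ\varphi=\zero$.
Second, terms can be \emph{defined by cases}. Let $\pi_c$ fix the letter $c$ and
erase the others. Given terms $(t_c)_{c\in C}$, the term
$\bigodot_{c\in C}(\pi_c\circ t_c)$ acts on each letter $c$ as $t_c$ does.

\section{A counter-example}\label{sec-counter}

Let $B=\{0,1,\#\}$ and $M_j=2^{2^j}$. For $v\in B^*$, define
\[
U_0(v)=\#v,\qquad U_{j+1}(v)=U_j(0v)^{M_j}\,U_j(1v)^{M_j},\qquad
f(a^n)=U_n(\eps).
\]
For example, $f(a)=(\#0)^2(\#1)^2$ and
$f(a^2)=\big((\#00)^2(\#10)^2\big)^4\big((\#01)^2(\#11)^2\big)^4$.

\paragraph{General idea.}
The word $U_n(\eps)$ has the shape of a complete binary tree whose leaves carry
distinct addresses. The exponents are so large that a derivation of only
exponential length must build each subtree on its own. Evaluating a binary tree
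in this way takes a number of registers that grows with its height, whereas a
HDT0L system has only one register per letter.

\subsection{Level 3}
\begin{lemma}\label{lem-example}
The mapping $f$ belongs to $\SSS_3(\{a\}^*,B^*)$.
\end{lemma}
\begin{proof}
Take $\Gamma_1=\{S,S_0,S_1\}$, $\Gamma_2=\{F,P,Z_0,Z_1\}$, $\Gamma_3=\{a\}$ and
the following table, in which $i\in\{0,1\}$.
\[
\begin{array}{l@{\qquad}l}
\text{top}&\text{instructions}\\\hline
S&\pop_1\\
SZ_i*&\text{emit }i;\ \pop_2\\
SP&\pop_2;\ \push_1(SS)\\
SPa&\pop_3;\ \push_2(PP)\\
SF&\text{emit }\#;\ \pop_2\\
SFa&\pop_3;\ \push_1(S_0S_1)\\
S_iF*&\push_2(PFZ_i);\ \push_1(S)
\end{array}
\]
We claim that, for all $j,u,v$, if $S[u]\Downarrow v$ then
\[
S[Z_i[a^j]u]\Downarrow iv,\qquad S[P[a^j]u]\Downarrow v^{M_j},\qquad
S[F[a^j]u]\Downarrow U_j(v).
\]
The first assertion is clear, and so are the other two for $j=0$. The store
$S[P[a^{j+1}]u]$ becomes $S[P[a^j]P[a^j]u]$. As $M_{j+1}=M_j^2$, the second
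assertion follows by induction. The store $S[F[a^{j+1}]u]$ becomes
$S_0[F[a^j]u]\,S_1[F[a^j]u]$. In its turn, each atom $S_i[F[a^j]u]$ becomes
$S[P[a^j]F[a^j]Z_i[a^j]u]$, which by induction emits $U_j(iv)^{M_j}$. This proves
the third assertion. Since $S[\eps]\Downarrow\eps$, we obtain
$S[F[a^n]]\Downarrow f(a^n)$. \qed
\end{proof}

\subsection{A lower bound on the alphabet}
\begin{lemma}\label{lem-width}
Let $E$ be an alphabet, $c\in E$, $\varphi_1,\dots,\varphi_L\in\HOM(E^*,E^*)$ and
$h\in\HOM(E^*,B^*)$. Suppose that these homomorphisms map letters to words of
length at most $K$, and that
$(\varphi_1\circ\cdots\circ\varphi_L\circ h)(c)=U_n(\eps)$. If $1\le m\le n$ and
$M_m\ge4K(L+1)$, then $\card(E)\ge n-m+1$.
\end{lemma}
\begin{proof}
Consider the derivation tree. Its root has depth $0$ and label $c$. The children
of a node of depth $t$ and label $e$ spell $\varphi_{t+1}(e)$ if $t<L$, and
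$h(e)$ if $t=L$. The nodes of depth $L+1$ are the \emph{positions} of
$U_n(\eps)$. We regard every node as lying below itself. The positions below a
node form an interval, and the factor that they spell is the \emph{yield} of the
node. At a given depth $t\le L$, the label determines the yield. It is therefore
enough to find $n-m+1$ different yields at one such depth.

\smallskip\noindent
{\bf Step 1.} \emph{Let $U\ne\eps$ and $M\ge4K(L+1)$. If the yield of a node
$\nu$ contains $U^M$ as a factor, then some node below $\nu$ has a yield that is
a factor of $U^M$ and contains $U$.}

Let $J$ be the interval of positions of an occurrence of $U^M$ below $\nu$.
Among the nodes below $\nu$ whose interval is non-empty and contained in $J$,
consider the highest ones. Their intervals partition $J$. Unless $\nu$ itself is
the only one, each of them has a parent whose interval meets both $J$ and its
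complement. There are at most two such parents at each of the depths $0,\dots,L$.
So the partition has at most $2K(L+1)$ parts, and one part has length at least
$2|U|$. Every factor of $U^M$ of that length contains $U$.

\smallskip
Call \emph{block} a word $\#z$ with $z\in\{0,1\}^n$, and call it a
\emph{$v$-block} if $v$ is a suffix of $z$. For $v\in\{0,1\}^{n-j}$, the word
$U_j(v)$ is a non-empty product of $v$-blocks. A product of $v$-blocks has no
other block as a factor, since all blocks have the same length and contain $\#$
only as their first letter.

\smallskip\noindent
{\bf Step 2.} \emph{Let $m\le j\le n$ and $v\in\{0,1\}^{n-j}$. If the yield of
$\nu$ contains $U_j(v)$, then there are $j-m+1$ nodes below $\nu$, all of the
same depth, whose yields are pairwise distinct and each contain a $v$-block.}

For $j=m$, take $\nu$ itself. Suppose that the assertion holds for $j<n$, and
that the yield of $\nu$ contains $U_{j+1}(v)$, where $|v|=n-j-1$. For $i=0,1$,
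Step 1 gives a node $\nu_i$ below $\nu$ whose yield is a factor of
$U_j(iv)^{M_j}$ and contains $U_j(iv)$. By induction, there is a set $X_i$ of
$j-m+1$ nodes below $\nu_i$, of a common depth $t_i$, whose yields are pairwise
distinct and each contain an $iv$-block.

By symmetry, assume that $t_0\le t_1$. Let $\mu$ be the ancestor of depth $t_0$
of some node of $X_1$. It lies below $\nu$, because $t_0$ is at least the depth
of $\nu$. Its yield contains a $1v$-block. The yields of the nodes of $X_0$ do
not, since they are factors of $U_j(0v)^{M_j}$. Thus $X_0\cup\{\mu\}$ proves the
assertion for $j+1$.

\smallskip
Apply Step 2 to the root, with $j=n$ and $v=\eps$. The depth obtained is at most
$L$, since a block has at least two letters. \qed
\end{proof}

\noindent\emph{Proof of Theorem \ref{th-counter}.}
Suppose that $f=g\circ g'$, where $g$ and $g'$ are HDT0L sequences. There is a
constant $\kappa$ such that $|g(a^n)|\le\kappa^{n+1}$ for all $n$. Let $E$ be the
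working alphabet of $g'$, and let $K$ bound the lengths of the images of letters
under its finitely many homomorphisms. For every $n$, the equality
$g'(g(a^n))=U_n(\eps)$ has the form considered in Lemma \ref{lem-width}, with
$L=|g(a^n)|$. Put $m=n-\card(E)$. For $n$ large enough, $m\ge1$ and
\[
M_m=2^{2^{\,n-\card(E)}}\ \ge\ 4K(\kappa^{n+1}+1).
\]
The lemma then gives $\card(E)\ge\card(E)+1$, which is absurd. So $f$ fails (3).
It fails (2) by Lemma \ref{lem-unfold}, and it satisfies (1) by Lemma
\ref{lem-example}. \qed

\subsection{The faulty step}
In the subsection \emph{Compositional recurrence} of \cite{Sen23}, products are
removed from the recurrences by means of marked letters $(V,W,j)$. The right-hand
side of the new relation first marks the letters. Then, for each mark $(W,j)$ in
turn, it unmarks the letters bearing that mark, applies some homomorphisms
$H^{w'}_{i'}$, and marks the result again.

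However, these homomorphisms are extended so as to send \emph{every} marked
letter to a letter $X$, which all the homomorphisms involved fix. For a $\push_1$
transition, a letter $W$ is first mapped to $(V_1,W,1)(V_2,W,2)$. The first round
unmarks at most one of these two letters, and so turns at least one into $X$.
Hence the right-hand side maps $W$ to a word containing $X$, while the left-hand
side $H_i^{aw}$ does not.

Letting the homomorphisms fix the marked letters does not help. The right-hand
side would then have to fix them too, although it uses them as its work space. By
Theorem \ref{th-counter}, no other repair of this step can give property (2).

\section{Word-mappings of level 3}\label{sec-level3}

We now prove Theorem \ref{th-main}. In Subsections
\ref{sub-grammar}--\ref{sub-mixed}, we fix an automaton that computes $f$ and we
show that $(1)\Rightarrow(2')$.

\paragraph{General idea.}
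We turn the automaton into a grammar. By determinism, all its successful
derivations from a given variable produce the same word, so it is enough to
select one of them. When a derivation from the inner store $aw$ reaches the inner
store $w$, it calls sub-derivations. Each of these may be replaced by any other
that starts from the same variable and ends within the same set of variables.
Thus a finite derivation found for one word $w$ can be reused for every word that
offers the same kinds of sub-derivations.

\subsection{The grammar}\label{sub-grammar}
Let $N=Q\times\Gamma_1\times Q$ and let $C$ be the disjoint union of $B$ and $N$.
The \emph{variables} of the grammar are the expressions $x[u]$, where $x\in N$
and $u$ is a middle store. For $y\in C^*$, we write $y[u]$ for the word obtained
by attaching $[u]$ to each letter of $y$ that lies in $N$.

Let $x=(p,S,q)$, and let $(\bar b,p',\op)$ be the transition, if any, from
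$(p,S[u])$. If $\op=\push_1(S_1\cdots S_n)$ with $n\ge0$, the productions of
$x[u]$ are
\[
x[u]\to\bar b\,(p_0,S_1,p_1)[u]\cdots(p_{n-1},S_n,p_n)[u],
\]
for all states $p_0,\dots,p_n$ with $p_0=p'$ and $p_n=q$. If $\op$ has level 2 or
3, it changes the leftmost middle store $u$ into some $u'$, and the only
production is
\[
x[u]\to\bar b\,(p',S,q)[u'].
\]
This is the usual triple construction \cite[Section 5.4]{Har78}. A computation
that empties $S_1[u]\cdots S_n[u]$ splits into $n$ computations, each removing
one atom. Hence, by induction on lengths, $x[u]$ derives $z\in B^*$ if and only
if the automaton goes from $(p,S[u])$ to $(q,\eps)$ while emitting $z$. In
particular, a variable derives at most one word of $B^*$.

For $y,z\in C^*$, write $y[u]\leadsto z$ if $y[u]$ derives $z[\eps]$ without
rewriting any variable whose store is empty. For $u\ne\eps$, the productions of
$x[uu']$ are those of $x[u]$, with $u'$ appended to every store. By cutting each
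branch of a derivation at its first node with store $u'$, or conversely by
pasting derivations, we get
\begin{equation}\label{eq-cut}
y[uu']\leadsto z\quad\Longleftrightarrow\quad
\exists y'\in C^*,\ \ y[u]\leadsto y'\ \text{ and }\ y'[u']\leadsto z .
\tag{I}
\end{equation}
The number of steps on the left is the sum of the two numbers on the right.

Let $N_0$ be the set of those $x\in N$ for which $x[\eps]$ derives a word of
$B^*$. Let $h\in\HOM(C^*,B^*)$ map each $x\in N_0$ to that word, fix the letters
of $B$, and erase the other letters. Put $x_0=(q_0,\gamma_1,q_0)$. For $w\in A^*$,
the variable $x_0[\gamma_2[w]]$ derives $f(w)$ and no other word of $B^*$.
Cutting this derivation at the first empty stores shows that
\begin{equation}\label{eq-out}
x_0[\gamma_2[w]]\leadsto y\ \text{ for some }y\in(B\cup N_0)^*.
\tag{II}
\end{equation}
Moreover, \emph{every} $y$ as in \eqref{eq-out} satisfies $h(y)=f(w)$, since
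$x_0[\gamma_2[w]]$ then derives $h(y)$.

\subsection{Witnesses}
Let $I$ be the finite set of triples $i=(x,T,V)$ with $x\in N$, $T\in\Gamma_2$
and $V\subseteq N$. A \emph{witness of $i$ at $w\in\Gamma_3^*$} is a homomorphism
$\varphi\in\HOM(C^*,C^*)$ such that
\[
x[T[w]]\leadsto\varphi(x)\qquad\text{and}\qquad\varphi(x)\in(B\cup V)^*.
\]
Nothing is required of $\varphi$ on the other letters. The \emph{type} $\tau(w)$
is the set of all $i\in I$ that have a witness at $w$.

\begin{lemma}\label{lem-key}
Let $s,w\in\Gamma_3^*$ and $i\in\tau(sw)$. There is a term $t$ in the variables
$(\xi_j)_{j\in\tau(w)}$ with the following property. For every
$w'\in\Gamma_3^*$, if each $\varphi_j$ $(j\in\tau(w))$ is a witness of $j$ at
$w'$, then $t(\boldsymbol\varphi)$ is a witness of $i$ at $sw'$.
\end{lemma}
\begin{proof}
Let $i=(x,T,V)$. We keep $w$ fixed, let $s$ and $i$ vary, and argue by induction
on the length $\ell$ of a derivation $x[T[sw]]\leadsto z\in(B\cup V)^*$.

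If $s=\eps$, take $t=\xi_i$. Otherwise the top of the store does not involve $w$.
Whatever the operation, the first production used has the form
\[
x[T[sw]]\to y_0\big[T_1[s'w]\cdots T_m[s'w]\big],
\]
with $y_0\in C^*$, $m\ge0$ and $s'\in\Gamma_3^*$, and it remains a production
when $w$ is replaced by any $w'$. By \eqref{eq-cut}, the rest of the derivation
splits into derivations
\[
y_{k-1}[T_k[s'w]]\leadsto y_k\qquad(1\le k\le m),
\]
each of length less than $\ell$, where $y_m=z$. Let $V_k$ be the set of letters
of $N$ that occur in $y_k$, so that $V_m\subseteq V$.

Let $1\le k\le m$ and $x'\in V_{k-1}$. The sub-derivation issued from one
occurrence of $x'$ in $y_{k-1}$ shows that $(x',T_k,V_k)\in\tau(s'w)$, and the
induction hypothesis gives a term $t_{k,x'}$ for this triple and for $s'$. Define
by cases a term $t_k$ that acts as $t_{k,x'}$ on each $x'\in V_{k-1}$, and as the
identity on the other letters. Choose a constant $\sigma$ with $\sigma(x)=y_0$,
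and put
\[
t=\sigma\circ t_1\circ\cdots\circ t_m .
\]
Now let $\boldsymbol\varphi$ be a family of witnesses at $w'$. Put $y'_0=y_0$ and
$y'_k=t_k(\boldsymbol\varphi)(y'_{k-1})$. If $y'_{k-1}\in(B\cup V_{k-1})^*$, the
choice of the terms $t_{k,x'}$ gives
\[
y'_{k-1}[T_k[s'w']]\leadsto y'_k\qquad\text{and}\qquad y'_k\in(B\cup V_k)^*.
\]
So this holds for $k=1,\dots,m$. The first production and \eqref{eq-cut} then
give $x[T[sw']]\leadsto y'_m$, where
$y'_m=t(\boldsymbol\varphi)(x)\in(B\cup V)^*$. \qed
\end{proof}

\subsection{Mixed recurrence}\label{sub-mixed}
Let $\Theta$ be the finite set $\{\tau(w)\mid w\in A^*\}$. If
$\tau(w)=\tau(w')$, Lemma \ref{lem-key} with $s=a$ gives
$\tau(aw)\subseteq\tau(aw')$, hence equality by symmetry. We may thus write
$\tau(aw)=a\cdot\tau(w)$.

For each $\theta\in\Theta$, choose one word $w\in A^*$ of type $\theta$. For
$a\in A$ and $i\in a\cdot\theta$, let $t_{i,a,\theta}$ be the term that Lemma
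\ref{lem-key} gives for this word and $s=a$. For $i\notin a\cdot\theta$, put
$t_{i,a,\theta}=\zero$. Let $H_i(\eps)$ be a witness of $i$ at $\eps$ if there is
one, and $\zero$ otherwise. For all $w\in A^*$, put
\[
H_i(aw)=t_{i,a,\tau(w)}(\mathbf H(w)).
\]
By the lemma and induction on $|w|$, the homomorphism $H_i(w)$ is a witness of
$i$ at $w$ whenever $i\in\tau(w)$. By \eqref{eq-out}, the triple
$i_0=(x_0,\gamma_2,N_0)$ belongs to $\tau(w)$ for all $w\in A^*$, and therefore
\[
f(w)=h(H_{i_0}(w)(x_0)).
\]
It remains to remove the dependence of the terms on $\tau(w)$. For
$\theta\in\Theta$, let $G_\theta(w)$ be $\Id$ if $\tau(w)=\theta$, and $\zero$
otherwise. Then
\[
G_{\theta'}(aw)=\bigodot_{\theta\,:\;a\cdot\theta=\theta'}G_\theta(w),\qquad
H_i(aw)=\bigodot_{\theta\in\Theta}
\big(G_\theta(w)\circ t_{i,a,\theta}(\mathbf H(w))\big),
\]
an empty product being $\zero$. This is a system of mixed recurrent relations, so
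$(1)\Rightarrow(2')$ is proved.

\subsection{From recurrences to automata}
Assume (2$'$), with relations $H_i(aw)=t_{i,a}(\mathbf H(w))$. Take
$\Gamma_3=A$. Let $\Gamma_2$ consist of the variables $\xi_i$, the constants
$H_i(\eps)$ and all subterms of the $t_{i,a}$, each regarded as a single symbol.
Let $\Gamma_1=C\cup(C\times\Gamma_2)$, renaming letters if necessary to make the
three alphabets disjoint. In the following table, $e\in C$, $\varphi$ is a
constant, and $T\in\Gamma_2$ is arbitrary.
\[
\begin{array}{l@{\qquad}l}
\text{top}&\text{instructions}\\\hline
e&\text{emit }h(e);\ \pop_1\\
e\;\varphi\;*&\pop_2;\ \push_1(\varphi(e))\\
e\;\xi_i&\push_2(H_i(\eps))\\
e\;\xi_i\;a&\pop_3;\ \push_2(t_{i,a})\\
e\;(t\circ t')\;*&\push_2(t\ t')\\
e\;(t\odot t')\;*&\push_1((e,t)\,(e,t'))\\
(e,t)\;T\;*&\push_2(t);\ \push_1(e)
\end{array}
\]
Say that a middle store $u$ \emph{realises} $\chi\in\HOM(C^*,B^*)$ if
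$e[u]\Downarrow\chi(e)$ for all $e\in C$. The empty store realises $h$. We claim
that, if $u$ realises $\chi$, then $t[w]u$ realises $t(\mathbf H(w))\circ\chi$,
for all $t\in\Gamma_2$ and $w\in A^*$.

For a constant, this is the second line of the table. For the other terms, use
induction on $|w|$, and then on the size of $t$. A variable is replaced by a
constant if $w=\eps$, and otherwise by a term with a shorter inner store. The
store $(t\circ t')[w]u$ becomes $t[w]\,t'[w]\,u$, to which the hypothesis applies
twice. From $e[(t\odot t')[w]u]$, the automaton processes $e[t[w]u]$ and then
$e[t'[w]u]$, so the two outputs are concatenated.

The claim gives $c[\xi_1[w]]\Downarrow h(H_1(w)(c))=f(w)$. This completes the
proof of Theorem \ref{th-main}. As (2) is a special case of (2$'$), it also
proves that $(2)\Rightarrow(1)$. \qed

\section{Applications}\label{sec-appl}

We identify $\NN$ with the free monoid on one letter. For $R=\NN$ or $R=\ZZ$, a
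mapping $A^*\to R$ is \emph{polynomially recurrent over $R$} if it belongs to a
finite family of mappings $f_1,\dots,f_n:A^*\to R$ such that
\[
f_i(aw)=P_{i,a}(f_1(w),\dots,f_n(w)),\qquad P_{i,a}\in R[X_1,\dots,X_n].
\]
Any polynomial over $R$ in the members of such a family can be adjoined to the
family. The next two corollaries are stated in \cite{Sen07,Sen23}, and
\cite{Sen23} derives them from its main theorem. Both survive.

\begin{corollary}\label{cor-poly}
A mapping $A^*\to\NN$ has level 3 if and only if it is polynomially recurrent
over $\NN$.
\end{corollary}
\begin{proof}
Associate with $\varphi\in\HOM(C^*,C^*)$ the matrix whose entry $(e,e')$ is the
number of occurrences of $e'$ in $\varphi(e)$. This turns $\circ$ into the
product of matrices and $\odot$ into their sum. Under (2$'$), the entries of the
matrices of the $H_i(w)$ thus satisfy polynomial recurrences over $\NN$, and
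$f(w)$ is a fixed linear combination of them with coefficients in $\NN$.
Conversely, for a one-letter alphabet $C$, the structure
$(\HOM(C^*,C^*),\odot,\circ)$ is the semiring $(\NN,+,\times)$. So polynomial
recurrences are mixed recurrences. \qed
\end{proof}

\begin{corollary}
Equality is decidable for mappings of the form $(g_1-g_2)/(g_3-g_4)$, where the
$g_k\in\SSS_3(A^*,\NN)$ are given by automata and $g_3-g_4$ never vanishes.
\end{corollary}
\begin{proof}
We use two known results. Emptiness is decidable for nondeterministic pushdown
automata of level 3 \cite{Dam82,Eng91}. It is also decidable whether a mapping
given by polynomial recurrences over $\ZZ$ and by its initial values is
identically zero \cite{BDSW17}.

The condition $(x,T,V)\in\tau(w)$ is an instance of the emptiness problem:
simulate leftmost derivations by keeping the variables as the outer store, and
allow $x'[\eps]$ to be popped exactly when $x'\in V$. The condition $x\in N_0$ is
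another instance. When a derivation exists, it is found by enumeration. So one
can compute $h$, and compute $\Theta$ with representatives by exploration from
$\tau(\eps)$. The proof of Lemma \ref{lem-key} then computes the terms. Hence
Corollary \ref{cor-poly} is effective. Clearing denominators reduces equality to
the second result. \qed
\end{proof}

Over $\ZZ$, subtraction makes up for the missing operation, and a decomposition
in the style of (3) does hold. Recall that an \emph{$R$-rational series} is a
mapping $z\mapsto\lambda\,\mu(z)\,\rho$, where $\mu$ is a homomorphism from a
finitely generated free monoid to square matrices over $R$, and $\lambda,\rho$
are a row and a column over $R$.

\begin{corollary}\label{cor-Z}
For a mapping $f:A^*\to\ZZ$, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $f$ is a difference of two mappings in $\SSS_3(A^*,\NN)$.
\item[\rm(b)] $f$ is polynomially recurrent over $\ZZ$.
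\item[\rm(c)] $f$ is a DT0L sequence followed by a $\ZZ$-rational series.
\end{enumerate}
\end{corollary}
\begin{proof}
$\rm(a)\Rightarrow(b)$ follows from Corollary \ref{cor-poly}.

$\rm(b)\Rightarrow(c)$. We use the construction of Ben-Or and Cleve \cite{BC92}.
For distinct $k,l\in\{1,2,3\}$, let $E_{kl}(r)$ be the $3\times3$ identity matrix
with the additional entry $r$ at $(k,l)$. If $m$ is the third index, then
\begin{align*}
E_{kl}(r+s)&=E_{kl}(r)E_{kl}(s),\\
E_{kl}(rs)&=E_{km}(r)E_{ml}(s)E_{km}(-r)E_{ml}(-s).
\end{align*}
By induction on a polynomial $P$ over $\ZZ$, the matrix
$E_{kl}(\pm P(r_1,\dots,r_n))$ is thus a product of matrices $E_{k'l'}(\pm r_i)$
and $E_{k'l'}(\pm1)$, of a shape independent of the $r_i$. So the mappings
$w\mapsto E_{kl}(\pm f_i(w))$ and the constants $E_{kl}(\pm1)$ satisfy a system
of recurrent relations in the monoid of integer matrices. By Lemma
\ref{lem-unfold}, $E_{12}(f(w))=\mu(g(w))$ for a DT0L sequence $g$ and a
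homomorphism $\mu$. It remains to read off the entry $(1,2)$.

$\rm(c)\Rightarrow(a)$. A $\ZZ$-rational series is a difference of two
$\NN$-rational ones: replace each entry $r=r^+-r^-$ of its representation by
$\left(\begin{smallmatrix}r^+&r^-\\r^-&r^+\end{smallmatrix}\right)$. By Lemma
\ref{lem-unfold}, applied to matrices over $\NN$, a DT0L sequence followed by an
$\NN$-rational series is polynomially recurrent over $\NN$. Apply Corollary
\ref{cor-poly}. \qed
\end{proof}

\section{Perspectives}\label{sec-persp}

\subsection{Related works}
The closest work is \cite{Sen23} itself. The idea of letting an atom $T[w]$ act
as a homomorphism on triples comes from there. So do mixed relations, which
appear in that paper as an intermediate stage, in a form that depends on a
congruence class of $w$ and whose termination has to be proved. Lemma
\ref{lem-key} replaces the congruence and the termination proof. Lemma
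\ref{lem-unfold} is the familiar link between catenative recurrences and HDT0L
sequences \cite{FMS14}, and the passage from polynomial recurrences to automata
goes back to \cite{FS06}.

A mixed system is essentially a total deterministic macro tree-to-string
transducer whose input is a word; see \cite{EV85} and the survey \cite{Ngu24}.
Theorem \ref{th-main} is therefore a close relative of the results of Engelfriet
and Vogler \cite{EV86} on pushdown machines for these transducers. As
\cite{Sen23} points out, their machines only read the innermost storage, whereas
the automata considered here may also push onto it. Their decompositions pass
through a tree. Theorem \ref{th-counter} shows that one cannot pass through a
word instead while keeping both factors HDT0L.

Summarising a derivation by the set of variables that it reaches is the idea of
the emptiness test for indexed grammars \cite{Aho68}. The mappings $G_\theta$
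adapt the removal of regular look-ahead from macro tree transducers
\cite[Theorem 4.21]{EV85}.

Step 2 of Lemma \ref{lem-width} is the classical register count for binary trees
\cite{Ers58,SU70}. Counting the different letters on one line of a derivation is
in the tradition of the work of Ehrenfeucht and Rozenberg on EDT0L languages
\cite{ER77}. The contrast between Theorem \ref{th-counter} and Corollary
\ref{cor-Z} has an analogue for arithmetic circuits: width three suffices to
evaluate formulas when subtraction is available \cite{BC92}, while the hierarchy
of monotone circuits of constant width is infinite \cite{AJS09}.

\subsection{Open problems}
\begin{enumerate}
\item Is every mapping of $\SSS_3(A^*,\NN)$ a DT0L sequence followed by an
$\NN$-rational series? This is the case of a one-letter \emph{output} alphabet.
It is claimed in \cite{Sen23} as a consequence of the main theorem, and we have
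neither proved nor refuted it.
\item Is every mapping of level 3 a composition of finitely many HDT0L sequences?
Lemma \ref{lem-width} only shows that two do not suffice.
\item Which natural restriction on automata of level 3 corresponds to properties
(2) and (3)?
\end{enumerate}

\end{document}
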